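\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remarks}[equation]{Remarks}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\xn}{x_{\mathrm n}}
\newcommand{\xc}{x_{\mathrm c}}

\begin{document}

\title[Mode stability in dimension seven]{Mode stability of seven-dimensional Myers--Perry black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

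\begin{abstract}
We prove that the wave equation, and the Klein--Gordon equation with any mass, have neither exponentially growing modes nor modes of real frequency on any subextremal Myers--Perry black hole of dimension seven. The three rotation parameters are arbitrary.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
A scalar wave outside a static black hole cannot grow exponentially, because its conserved energy is positive. When the black hole rotates, the energy becomes indefinite, and waves in a certain band of frequencies, called superradiant, are amplified by scattering. \emph{Mode stability} means that there is nevertheless no solution with time dependence $e^{-i\omega t}$, $\im\omega\geq0$, which is regular at the future horizon and outgoing at infinity. For the Kerr metric this is a key input in the proof of decay of waves \cite{DRS}.

The question arises in the same way for the Myers--Perry metrics \cite{MP}, which generalize the Kerr metric to every space-time dimension. The situation is as follows.
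\begin{enumerate}
\item
In dimension four, mode stability for the wave equation is due to Whiting \cite{Whi} for $\im\omega>0$, and to Shlapentokh-Rothman \cite{SR15} for real $\omega$ (see also \cite{AMPW}). It fails for massive fields \cite{SR14}. For scalar waves on Kerr--de Sitter it was recently proved by Hintz \cite{Hin}, after partial results in \cite{CT}.
\item
In dimension five, Whiting's method has been extended to massless fields by Cveti\v c, Pope, Whiting and Zhang \cite{CPWZ}. See \cite{Pet} for late-time asymptotics and \cite{GG} for a positive cosmological constant.
\item
In dimension at least six, we know of no proof covering the whole subextremal range. There is numerical evidence for equations of this type when the rotation parameters are all equal \cite{KLR} or when only one is nonzero \cite{KKZ}. For the same families, arguments against superradiant bound states are given in \cite{CY,DIMSW}.
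\end{enumerate}

Whiting's transformation is essentially a Fourier--Laplace transformation in the radial variable (cf.~\cite{PV}). It turns the radial equation, which is a confluent Heun equation, into another equation of order two whose energy is positive. In dimension seven the radial equation has an additional singular point and two separation constants, and its transform is of higher order.

Our main result (Theorem \ref{th:main}) settles the problem in dimension seven. Mode stability holds in the closed upper half-plane, for all subextremal values of the three rotation parameters and for every field mass $M\geq0$. In particular, the instability of massive fields on Kerr has no counterpart in this dimension. Other dimensions are not treated here (cf.~Remarks \ref{rem:final}).

The main step concerns real superradiant frequencies. The potential of the radial equation is then a polynomial of degree five in $x=r^2$. We deduce from the angular equation that its roots are all real, and we locate them. From these roots we build Hermitian forms on the space of solutions, depending on $x$, whose sign propagates from the horizon and from infinity. This gives two incompatible inequalities for the logarithmic derivative of the modulus of a mode at the outer turning point.

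The Hermitian forms are a version of the invariant discs for the Riccati equation introduced by Finster, Schmid and Smoller \cite{FSc,FSm}. The passage from real to complex frequencies follows the classical continuity argument of Hartle and Wilkins \cite{HW}. We give it in detail, because it involves the thresholds $\omega=\pm M$ and non-self-adjoint angular operators.

\section{The Klein--Gordon equation on a Myers--Perry space-time}
In this section we fix the notation and recall the separation of variables. We then dispose of the real frequencies which are not superradiant.

\subsection{The metric}
Let $\mu>0$ and $a=(a_1,a_2,a_3)\in\RR^3$. We set $b_j=a_j^2$, assume that $b_1\leq b_2\leq b_3$, and put
\[
\Pi(x)=(x+b_1)(x+b_2)(x+b_3),\qquad \Delta(x)=\Pi(x)-\mu x .
\]
The parameters are \emph{subextremal} if $\Delta$ has a root $x_+>0$ with $\Delta'(x_+)>0$. We always assume this. Since $\Delta$ is convex on $[0,\infty)$ and $\Delta(0)\geq0$, the other roots are
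\[
x_-\in[0,x_+)\quad\text{and}\quad \xn=-(b_1+b_2+b_3+x_++x_-).
\]

For $v\in S^5\subset\RR^6$ we write $n_j=v_{2j-1}+iv_{2j}=|n_j|e^{i\phi_j}$. We set $\gamma_{2j-1}=\gamma_{2j}=1/(x+b_j)$ and
\[
\Sigma=\Pi\sum_\alpha\gamma_\alpha v_\alpha^2,\qquad \bh=\sum_j(x+b_j)|dn_j|^2 .
\]
In the variable $x=r^2$, the Myers--Perry metric on $\RR_t\times(x_+,\infty)\times S^5$ reads
\[
\bg=-dt^2+\bh+\frac{\mu}{\Sigma}\Big(dt-\sum_ja_j|n_j|^2d\phi_j\Big)^2+\frac{\Sigma}{4\Delta}\,dx^2 .
\]
Its volume form is $\frac12\Sigma\,dt\,dx\,dv$, where $dv$ is the round measure. Let $L_{\alpha\beta}=v_\alpha\partial_\beta-v_\beta\partial_\alpha$. The inverse metric is given by
\begin{equation}\label{eq:inverse}
\begin{split}
\Sigma\,\bg^{-1}&=4\Delta\,\partial_x^2-\Sigma\,\partial_t^2-\frac{\mu\Pi}{\Delta}\Big(\partial_t+\sum_j\frac{a_j}{x+b_j}\partial_{\phi_j}\Big)^2+\Sigma\,\bh^{-1},\\
\Sigma\,\bh^{-1}&=\Pi\sum_{\alpha<\beta}\gamma_\alpha\gamma_\beta L_{\alpha\beta}^2 .
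\end{split}
\end{equation}

\subsection{Modes}
Let $M\geq0$, $m\in\ZZ^3$ and $\im\omega\geq0$. We set
\[
\lambda=\omega^2-M^2,\qquad w(x)=\omega-\sum_j\frac{m_ja_j}{x+b_j},\qquad \sigma=\frac{\mu\sqrt{x_+}\,w(x_+)}{2\Delta'(x_+)} .
\]
We denote by $k$ the square root of $\lambda$ with $\im k>0$ when $\im\omega>0$, extended by continuity to real $\omega$. If $\omega$ is real and $\lambda>0$, then $k$ has the sign of $\omega$.

\begin{definition}\label{def:mode}
A \emph{mode} with frequencies $(\omega,m)$ is a nonzero smooth solution $\Phi=e^{-i\omega t}\varphi(x,v)$ of $(\Box_\bg-M^2)\Phi=0$, with $\partial_{\phi_j}\varphi=im_j\varphi$, such that:
\begin{enumerate}
\item\label{def:mode1}
$(x-x_+)^{i\sigma}\varphi$ extends smoothly to $x=x_+$;
\item\label{def:mode2}
as $r\to\infty$, uniformly on $S^5$, we have $r^{5/2}(\partial_r-ik)\varphi\to0$ if $\omega$ is real and $\lambda>0$, and $\varphi\to0$ otherwise.
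\end{enumerate}
\end{definition}

Condition \eqref{def:mode1} expresses smoothness at the future event horizon. Fixing $m$ is no restriction, by Fourier expansion in the angles $\phi_j$.

\subsection{Separation of variables}\label{subsec:sep}
By \eqref{eq:inverse}, the equation for $\varphi$ is
\begin{equation}\label{eq:pde}
4\partial_x(\Delta\partial_x\varphi)+\Pi\Big(\frac{\mu w^2}{\Delta}-\bq(x)\Big)\varphi=0,
\end{equation}
where
\[
\bq(x)=-\sum_{\alpha<\beta}\gamma_\alpha\gamma_\beta L_{\alpha\beta}^2-\lambda\sum_\alpha\gamma_\alpha v_\alpha^2 .
\]
The operators $\bq(x)$ on $S^5$ commute with one another. Indeed, $\bq(x)$ is the generating function of the commuting integrals of the quantum Neumann system \cite{BT}, and the commutation persists by continuity when parameters coincide. See \cite{FKK,SK} for the same fact in the present context.

We let these operators act on functions with azimuthal numbers $m$. A \emph{joint eigenvalue} is a rational function $q$ such that $\bq(x)S=q(x)S$ for all $x$, for some smooth $S$ with $\|S\|_{L^2}=1$. We then have
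\begin{equation}\label{eq:q0q1}
q=q_0-\lambda q_1,\qquad q_0=\sum_{\alpha<\beta}\gamma_\alpha\gamma_\beta\|L_{\alpha\beta}S\|^2,\qquad q_1=\sum_\alpha\gamma_\alpha\|v_\alpha S\|^2 .
\end{equation}
Thus $Z=\Pi^2q$ is a polynomial of the form $-\lambda x^5+O(x^4)$. It is real if $\lambda$ is real.

The operator $\bq(1)$ is a bounded perturbation of a self-adjoint elliptic operator. Its Riesz projections have finite rank and commute with all the $\bq(x)$. They depend continuously on $(a,\lambda)$ and holomorphically on $\lambda$. On the range $\cV$ of such a projection the $\bq(x)$ can be made simultaneously triangular. The diagonal entries are joint eigenvalues and, as an unordered family, they depend continuously on $(a,\lambda)$.

To a joint eigenvalue $q$ we attach the \emph{radial equation}
\begin{equation}\label{eq:radial}
D^2R+UR=0,\qquad D=\Delta\partial_x,\qquad 4U=\Pi\,(\mu w^2-\Delta q).
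\end{equation}
It has a Frobenius solution at $x_+$ and, if $k\neq0$, a Jost solution at infinity:
\[
R_+=(x-x_+)^{-i\sigma}\big(1+O(x-x_+)\big),\qquad R_\infty=r^{-5/2}e^{ikr}\big(1+O(1/r)\big).
\]
These expansions can be differentiated. Both solutions depend continuously on $a$, $\omega$ and the lower coefficients of $Z$. For $\im\omega>0$ they are holomorphic in $\omega$ and entire in these coefficients (cf.~\cite[Chap.~5--7]{Olv}).

If $k=0$, infinity is a regular singular point. The exponents $\kappa$ of the solutions $x^\kappa$ satisfy $4\kappa(\kappa+2)=\lim x^2q\geq0$, so one is $\geq0$ and the other is $\leq-2$. We then denote by $R_\infty$ the solution with the negative exponent.

\begin{lemma}\label{lem:sep}
A mode with frequencies $(\omega,m)$ exists if and only if $R_+$ and $R_\infty$ are proportional for some joint eigenvalue $q$.
\end{lemma}

\begin{proof}
If they are proportional, $\varphi=R_+S$ gives a mode. Conversely, let $\varphi$ be a mode. By Keldysh's theorem \cite[Th.~V.10.1]{GK}, a bounded perturbation of a self-adjoint operator whose resolvent lies in a Schatten class has a complete system of root vectors. Applying this to the adjoint of $\bq(1)$, we find a Riesz projection of $\bq(1)$ which does not annihilate $\varphi$. The projection of $\varphi$ still satisfies \eqref{eq:pde} and both boundary conditions. In a basis of $\cV$ where the $\bq(x)$ are upper triangular, its last nonzero coordinate solves \eqref{eq:radial}. The boundary conditions force this coordinate to be a multiple of both $R_+$ and $R_\infty$.
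\end{proof}

\subsection{Reduction to superradiant frequencies}

\begin{lemma}\label{lem:flux}
Assume that $\omega$ is real and that $R_+$ and $R_\infty$ are proportional. Then $\lambda>0$ and $\omega\,w(x_+)<0$.
\end{lemma}

\begin{proof}
Since $U$ is real, the flux $J=\im(\overline RDR)$ of a solution is constant. It equals $-\sigma\Delta'(x_+)$ for $R_+$. If $\lambda>0$, it equals $k/2$ for $R_\infty$, whence $\omega\,w(x_+)<0$.

Assume now that $\lambda\leq0$. Then $R_\infty$ is real, so $J=0$ and $w(x_+)=0$. Setting $A_j=x_++b_j$, we get
\[
w=(x-x_+)\sum_j\frac{m_j}{x+b_j}\cdot\frac{a_j}{A_j}.
\]
We have $\mu x_+=A_1A_2A_3$, and $\Delta'(x_+)>0$ means $1/x_+<\sum_j1/A_j$. Hence
\[
\frac{\mu b_1}{A_1^2}=A_2A_3\Big(\frac1{x_+}-\frac1{A_1}\Big)<A_2+A_3\leq x_+-\xn,
\]
and likewise for the other two indices. On the other hand, by \eqref{eq:inverse}, \eqref{eq:q0q1} and the Cauchy--Schwarz inequality,
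\[
q\geq q_0\geq\int_{S^5}\Big(\sum_j\frac{|n_j|^2}{x+b_j}\Big)\Big(\sum_j\frac{m_j^2}{(x+b_j)|n_j|^2}\Big)|S|^2dv\geq\Big(\sum_j\frac{|m_j|}{x+b_j}\Big)^2 .
\]
Therefore $\mu w^2\leq(x-x_+)^2(x_+-\xn)q\leq\Delta q$ for $x\geq x_+$, that is, $U\leq0$. As $R_+=1$ and $DR_+=0$ at $x_+$, the function $R_+$ is nondecreasing. It cannot tend to $0$, a contradiction.
\end{proof}

\section{The roots of the radial potential}\label{sec:roots}
In this section $\omega$ is real, $\lambda>0$, and $q$ is a joint eigenvalue. Besides $Z=\Pi^2q$, we use $W=\Pi w$ and $C=(W^2+xZ)/\Pi$. With this notation,
\begin{equation}\label{eq:U}
4U=\frac{\mu W^2-\Delta Z}{\Pi}=\mu C-Z=\frac{W^2-\Delta C}{x}.
\end{equation}

\subsection{Consequences of the angular equation}

\begin{proposition}\label{prop:angular}\mbox{}
\begin{enumerate}
\item\label{prop:angular1}
We have
\[
Z=\lambda(x_*-x)\prod_{l=1}^4(x+z_l),\qquad C=(x+c_1)(x+c_2)\Lambda,
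\]
where $x_*$ is real, $\Lambda$ is an affine function of slope $M^2$ with $\Lambda(-z_4)\geq0$, and
\[
b_1\leq z_1\leq z_2\leq b_2\leq z_3\leq z_4\leq b_3,\qquad 0\leq c_1\leq z_1,\qquad z_2\leq c_2\leq z_3 .
\]
\item\label{prop:angular2}
There exists $p\in[-z_2,-z_1]$ such that
\[
-4U(p)\geq\Delta(p)\,(-8p-4b_1-2b_2-2b_3).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Both assertions pass to the limit. By the continuity of joint eigenvalues, we may therefore assume that $0<b_1<b_2<b_3$.

Let $x_1\in(-b_2,-b_1)$ and $x_2\in(-b_3,-b_2)$ be the roots of $\sum_j|n_j|^2/(x+b_j)$. Together with the $\phi_j$ they form sphero-conal coordinates on $S^5$, in which $|n_j|^2$ is a constant multiple of $(x_1+b_j)(x_2+b_j)$. Evaluating $\bq(x)S=q(x)S$ at $x=x_1$ and at $x=x_2$ shows that $S$ satisfies, in each of these variables, the angular equation (cf.~\cite{BT,FKK})
\begin{equation}\label{eq:angular}
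4(\Pi s')'=\Pi q\,s .
\end{equation}
So \eqref{eq:angular} has a nonzero bounded real solution on each of the two intervals. From the definition of $\bq$ we read
\begin{equation}\label{eq:Zb}
Z(-b_j)=m_j^2\,\Pi'(-b_j)^2 ,
\end{equation}
so the exponents at $-b_j$ are $\pm m_j/2$. The bounded solution at $-b_2$ is unique up to a factor. Hence both solutions are multiples of $s=\prod_j|x+b_j|^{|m_j|/2}\cE$, for a single real entire function $\cE$. This function satisfies
\[
\cE''+\sum_j\frac{|m_j|+1}{x+b_j}\,\cE'+\Big(\frac{\lambda}{4x}+O(x^{-2})\Big)\cE=0,
\]
where the last coefficient is rational, with poles only at the $-b_j$.

We show by Stieltjes' classical argument that the zeros of $\cE$ are real. For $\re\sqrt x\geq0$, the function $\cE$ is a sum of two conjugate solutions which behave like a power of $x$ times $e^{\pm i\sqrt{\lambda x}}$. So $\cE$ has order $1/2$, and its large zeros are real. In particular $\cE'/\cE=\sum_\zeta(x-\zeta)^{-1}$, where $\zeta$ runs over the zeros. A non-real zero $\zeta_0$ is simple, and the differential equation gives
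\[
\sum_{\zeta\neq\zeta_0}\frac2{\zeta_0-\zeta}+\sum_j\frac{|m_j|+1}{\zeta_0+b_j}=0 .
\]
If $\im\zeta_0>0$ is maximal, the left-hand side has negative imaginary part. So there is no such zero.

It follows that $u=s'/s$ is a sum of simple fractions with real poles and positive residues, so $u'<0$. The function $u+\Pi'/2\Pi$ is of the same kind and has a pole at each $-b_j$. It therefore vanishes at some $p_1\in(-b_2,-b_1)$ and some $p_2\in(-b_3,-b_2)$. Since $q/4=u'+u^2+u\Pi'/\Pi$, we obtain
\begin{equation}\label{eq:Zp}
Z(p_l)<-\Pi'(p_l)^2\leq0\qquad(l=1,2).
\end{equation}
Together with \eqref{eq:Zb} and $Z(+\infty)=-\infty$, this locates the five roots of $Z$, counted with multiplicity. One lies in $[-b_3,p_2)$, two lie in $(p_2,p_1)$ and enclose $-b_2$, and two lie in $(p_1,\infty)$ and enclose $-b_1$.

By \eqref{eq:Zb}, $W^2+xZ$ vanishes at each $-b_j$, so $C$ is a polynomial $M^2x^3+O(x^2)$. On $(-z_2,-z_1)$ and $(-z_4,-z_3)$ we have $xZ>0$, so $C$ has the sign of $\Pi$. It is thus negative on the first interval and positive on the second. Moreover $C(0)\geq0$. This proves \eqref{prop:angular1}.

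For \eqref{prop:angular2}, take $p=p_1$ and set $e_j=|p+b_j|$. We have $\Pi(p)<0<\Delta(p)$, so \eqref{eq:U} and \eqref{eq:Zp} give
\[
\frac{-4U(p)}{\Delta(p)}\geq\frac{\Pi'(p)^2}{|\Pi(p)|}=\frac{\big(e_1(e_2+e_3)-e_2e_3\big)^2}{e_1e_2e_3}\geq4e_1-2(e_2+e_3).\qedhere
\]
\end{proof}

\subsection{Factorization of the potential}
From now on and until the end of Section \ref{sec:real}, we also assume that $\omega\,w(x_+)<0$. Then $W$ vanishes at some $x_0>x_+$.

If $C$ were identically zero, $Z=-W^2/x$ would have a double root at $x_0$, which Proposition \ref{prop:angular} excludes. So $C$ and $\Lambda$ are positive on $(0,\infty)$. From \eqref{eq:U} and $x_0Z(x_0)=C(x_0)\Pi(x_0)$ we get
\begin{equation}\label{eq:signs}
U>0\text{ on }(x_-,x_+],\qquad U(x_0)<0,\qquad U(\xn)\leq0,\qquad x_*>x_0 .
\end{equation}

\begin{proposition}\label{prop:roots}
We have $4U=\lambda(x-x_L)(x-x_R)(x-y_1)(x-y_2)(x-y_3)$, with $x_+<x_L<x_0<x_R$ and
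\[
\xn\leq y_3\leq-z_4,\qquad -z_3\leq y_2\leq-c_2,\qquad -c_1\leq y_1\leq x_- .
\]
\end{proposition}

\begin{proof}
Assume first that
\begin{equation}\label{eq:strict}
c_1<z_1<z_2<c_2<z_3<z_4\quad\text{and}\quad\Lambda(-z_4)>0 .
\end{equation}
At the points $-\infty$, $-z_4$, $-z_3$, $-c_2$, $-c_1$, $x_+$, $x_0$, $+\infty$, the polynomial $\mu C-Z$ then has the signs $-,+,+,-,-,+,-,+$. This gives five real roots, which satisfy $y_1<x_+$ and all the stated inequalities except possibly $\xn\leq y_3$ and $y_1\leq x_-$.

In general, \eqref{eq:strict} can be achieved by an arbitrarily small change of the $z_l$, of the $c_l$ and of the constant term of $\Lambda$. Such a change does not affect the signs of $\mu C-Z$ at $x_+$ and $x_0$, and the same conclusion follows in the limit.

The two remaining inequalities come from \eqref{eq:signs}. For the first one, note that $\xn<y_2$ and that $U>0$ on $(y_3,y_2)$.
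\end{proof}

\subsection{Monotonicity at the horizon}

\begin{proposition}\label{prop:mono}
The polynomial $E=(x-x_L)(x-x_R)(x-y_3)$ satisfies $E'(x_+)\leq0$.
\end{proposition}

\begin{proof}
Assume that $E'(x_+)>0$. The logarithmic derivative of $E$ at $x_+$ then shows that
\begin{equation}\label{eq:far}
x_L-x_+>x_+-y_3\geq x_++z_3 .
\end{equation}
Set $P=(x+z_2)(x+z_3)$. We first prove that
\begin{equation}\label{eq:chord}
\Lambda(x_L)\,P'(x_+)\leq M^2P(x_L).
\end{equation}
Our assumption is an open condition and \eqref{eq:chord} is a closed one. We may therefore perturb $\mu C-Z$ as in the previous proof and assume \eqref{eq:strict}.

At the two roots of $P$ we have $4U=\mu C$, hence
\[
\frac{\lambda E}{\mu\Lambda}=\frac{x+c_1}{x-y_1}\cdot\frac{x+c_2}{x-y_2}.
\]
The first factor is positive, and it is larger at $-z_3$ than at $-z_2$. The second factor exceeds $1$ at $-z_3$ and belongs to $(0,1)$ at $-z_2$. So $E/\Lambda$ is larger at $-z_3$ than at $-z_2$.

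Write $E=(x-\kappa)P+\ell$ with $\ell$ affine. Then $\ell=E$ at $-z_2$ and $-z_3$, so the constant $\ell'\Lambda-\ell\Lambda'$ is negative. Being log-concave on $(y_3,x_L)$, the function $E$ is increasing on $[y_3,x_+]$. Thus $\ell'>0$ and $\ell(x_L)=(\kappa-x_L)P(x_L)>0$. By \eqref{eq:far},
\[
\ell'=E'(x_+)+(\kappa-x_+)P'(x_+)-P(x_+)>(\kappa-x_L)P'(x_+).
\]
Inserting this into $\ell'\Lambda(x_L)<M^2\ell(x_L)$ gives \eqref{eq:chord}.

We return to the unperturbed data. If $M=0$, \eqref{eq:chord} is absurd. Otherwise $\Lambda=M^2(x+c_3)$ with $c_3\geq z_4$. The function
\[
\chi=\frac ZC\cdot\frac{x+c_3}{(x+b_3)P}=\frac\lambda{M^2}\cdot\frac{x_*-x}{x+b_3}\cdot\frac{x+z_1}{x+c_1}\cdot\frac{x+z_4}{x+c_2}
\]
is decreasing on $(0,x_*)$. Since $Z/C=\Pi/x$ at $x_0$,
\[
\chi(x_L)\geq\chi(x_0)=\frac{(x_0+b_1)(x_0+b_2)(x_0+c_3)}{x_0(x_0+z_2)(x_0+z_3)}\geq1 .
\]
At $x_L$ we have $Z/C=\mu$. With $A_j=x_++b_j$, the inequalities \eqref{eq:chord} and \eqref{eq:far} now yield
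\[
\mu\geq\frac{(x_L+b_3)P(x_L)}{x_L+c_3}\geq(x_L+b_3)P'(x_+)\geq(A_2+A_3)(A_1+A_2)>\Pi'(x_+).
\]
This contradicts $\Delta'(x_+)>0$.
\end{proof}

\subsection{A centred coordinate}\label{subsec:xi}
We set $\xc=(x_++x_-)/2$ and $\xi=x-\xc$. We write $\xi_L,\xi_R$ for the values of $\xi$ at $x_L,x_R$, and we put
\[
\delta=x_+-\xc,\qquad d=\xc-\xn,\qquad \eta_j=\xc-y_j,\qquad \beta_j=\xc+b_j .
\]
Then $\Delta=(\xi^2-\delta^2)(\xi+d)$ and $4U=QG$, with
\[
Q=(\xi-\xi_L)(\xi-\xi_R),\qquad G=\lambda(\xi+\eta_1)(\xi+\eta_2)(\xi+\eta_3).
\]
We have $d=\beta_1+\beta_2+\beta_3$, $\eta_1\leq\beta_2$ and $\eta_2\leq\beta_3$. Hence
\begin{equation}\label{eq:eta}
0<\delta<\xi_L<\xi_R,\qquad \delta\leq\eta_1\leq\eta_2\leq\eta_3\leq d,\qquad \eta_1+\eta_2\leq d .
\end{equation}

\section{Invariant discs}\label{sec:discs}
We keep the assumptions and notation of \S\ref{subsec:xi}. The solutions $R_+$ and $R_\infty$ have nonzero flux, so they do not vanish on $(x_+,\infty)$. Only their moduli will matter. We replace them by their conjugates if necessary, so that their flux is positive.

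\subsection{A Hermitian form}
The next lemma is a variant of the invariant disc estimates of \cite{FSc,FSm}. It is stated in terms of a supersolution $g$ and a subsolution $h$.

Let $g,h$ be positive $C^2$ functions on an open interval $I\subset(x_+,\infty)$, and let $R$ be a nowhere vanishing solution of \eqref{eq:radial}. We set $K=1/gh$, $z=DR/R$, $p_g=Dg/g$, $p_h=Dh/h$ and
\[
\cQ=gh\,|R|^2\big[(\re z-p_g)(\re z-p_h)+(\im z-K)^2\big].
\]
The inequality $\cQ\leq0$ says that $z$ lies in the disc with diameter $[p_g+iK,p_h+iK]$.

\begin{lemma}\label{lem:disc}
Assume that, on $I$,
\begin{equation}\label{eq:sandwich}
D^2g/g\leq K^2-U\leq D^2h/h .
\end{equation}
\begin{enumerate}
\item\label{lem:disc1}
If $p_g<\re z<p_h$ near the left end of $I$, and $\cQ\to0$ at this end, then $|R|/g$ is nondecreasing on $I$.
\item\label{lem:disc2}
If $p_h<\re z<p_g$ near the right end of $I$, and $\cQ\to0$ at this end, then $|R|/g$ is nonincreasing on $I$.
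\end{enumerate}
\end{lemma}

\begin{proof}
Set $\epsilon_g=K^2-U-D^2g/g$ and $\epsilon_h=D^2h/h-K^2+U$. Both are nonnegative. The functions $X=g^2D(R/g)$ and $Y=h^2D(R/h)$ satisfy
\[
DX=-(K^2-\epsilon_g)gR,\qquad DY=-(K^2+\epsilon_h)hR .
\]
We have $\cQ=\re(X\overline Y)+K|R|^2-2J$, where $J$ is the constant flux, and
\[
D(K|R|^2)=D\re\big((R/g)(\overline R/h)\big)=K^2\re\big((hX+gY)\overline R\big).
\]
Therefore
\begin{equation}\label{eq:DQ}
D\cQ=gh\,|R|^2\big[\epsilon_g(\re z-p_h)+\epsilon_h(p_g-\re z)\big].
\end{equation}

In case \eqref{lem:disc1}, this shows that $\cQ\leq0$ near the left end. The function $gh(p_h-p_g)$ is positive there, and its image under $D$ is $gh(\epsilon_g+\epsilon_h)\geq0$. So $p_h>p_g$ on $I$. Distinguishing the three possible positions of $\re z$ with respect to $[p_g,p_h]$, we deduce from \eqref{eq:DQ} that
\[
D\cQ\leq\frac{\epsilon_g+\epsilon_h}{p_h-p_g}\max(\cQ,0).
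\]
By Gronwall's lemma $\cQ\leq0$ on $I$, whence $\re z\geq p_g$.

Case \eqref{lem:disc2} follows by reversing the orientation of $I$ and conjugating $R$.
\end{proof}

We will also use a simpler comparison. We have $D^2|R|=(J^2|R|^{-4}-U)|R|$. So, if $J\neq0$,
\begin{equation}\label{eq:barrier}
g^2D(|R|/g)\text{ is strictly increasing wherever }D^2g+Ug\leq0 .
\end{equation}

\subsection{The estimate from the horizon}

\begin{proposition}\label{prop:left}
Let $g$ be smooth and positive on $[x_+,x_R]$, with $g'<0$ and $(\Delta g')'\leq0$. Assume that $g^2U$ is nonincreasing and log-concave on $[x_+,x_L)$. Then $(|R_+|/g)'>0$ at $x_R$.
\end{proposition}

\begin{proof}
On $I=(x_+,x_L)$ we take $h=(g^2U)^{-1/2}$, so that $K^2=U$. The function $h$ is nondecreasing and convex, and $\Delta'>0$ on $I$. Hence $D^2h\geq0$, and \eqref{eq:sandwich} holds.

The function $z=DR_+/R_+$ is analytic at $x_+$, where its value is $iK$. So $\cQ\to0$ at $x_+$. The Riccati equation $\Delta z'+z^2+U=0$ gives $z'=-U'/(\Delta'+2iK)$ at $x_+$. At this point we thus have
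\[
\re z'=\frac{2U}{\Delta'^2+4U}\,(p_g'+p_h'),\qquad p_g'<0\leq p_h' .
\]
The coefficient belongs to $(0,1)$, so $p_g'<\re z'<p_h'$ at $x_+$. The three functions $p_g$, $\re z$ and $p_h$ vanish at $x_+$, so Lemma \ref{lem:disc}\eqref{lem:disc1} applies. It gives $(|R_+|/g)'\geq0$ at $x_L$. As $U\leq0$ on $[x_L,x_R]$, we conclude by \eqref{eq:barrier}.
\end{proof}

\subsection{The estimate from infinity}
Let $T$ be a monic quadratic polynomial which is positive for $\xi>0$. We associate with it the functions
\[
g=T^{-1/2}\quad\text{and}\quad\cB_T=-(\Delta g')'/g .
\]
For $\xi\geq\xi_R$ we also set
\[
\theta=\theta_1\theta_2=\frac{Q}{\xi^2-\delta^2},\qquad \theta_1=\frac{\xi-\xi_L}{\xi-\delta},\qquad\theta_2=\frac{\xi-\xi_R}{\xi+\delta}.
\]
These functions are increasing, and $0\leq\theta_2\leq\theta_1<1$.

\begin{proposition}\label{prop:right}
Let $\beta\geq0$ be a constant and set
\[
H=\frac1T\Big(\frac{G}{\xi+d}-4(\xi+\beta)\Big).
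\]
Assume that, for $\xi\geq\xi_R$:
\begin{enumerate}
\item\label{prop:right1}
$\cB_T\geq\theta\,(\xi+\beta)$;
\item\label{prop:right2}
the set where $H>0$ is a half-line, on which $H$ is nondecreasing and log-concave.
\end{enumerate}
Then $(T^{1/2}|R_\infty|)'\leq0$ at $x_R$.
\end{proposition}

\begin{proof}
Let $I$ be the open half-line on which $\xi>\xi_R$ and $H>0$. On $I$ we take
\[
h=2\big(Q\,(\xi+d)H\big)^{-1/2},\quad\text{so that}\quad K^2-U=-\Delta\,\theta\,(\xi+\beta).
\]
The first inequality of \eqref{eq:sandwich} is then assumption \eqref{prop:right1}. For the second one it is enough to show that $(\Delta h')'/h\geq-\theta\xi$.

Write $\Delta_0=\xi^2-\delta^2$, $f_0=Q^{-1/2}$, $f_1=H^{-1/2}$ and $f=f_0f_1$. A direct computation gives
\begin{align}
\frac{(\Delta h')'}h&=(\xi+d)\frac{(\Delta_0f')'}f-\xi+\frac{\Delta_0}{4(\xi+d)},\label{eq:gauge}\\
\frac{(\Delta_0f')'}f&=\frac{(\Delta_0f_0')'}{f_0}+\frac Q{f_1}\Big(\frac{f_1'}\theta\Big)'.\notag
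\end{align}
The last term is nonnegative, because $f_1$ is nonincreasing and convex and $\theta$ is increasing. Next, $\Delta_0f_0'=-(\sqrt Q)'/\theta$, and $\sqrt Q$ is concave. Hence
\[
\frac{(\Delta_0f_0')'}{f_0}\geq\frac{Q'}{2}\cdot\frac{\theta'}{\theta^2}\geq\frac{(\xi-\xi_L)+(\xi-\xi_R)}2\Big(\frac{1-\theta_1}{\xi-\xi_L}+\frac{1-\theta_2}{\xi-\xi_R}\Big).
\]
By Chebyshev's sum inequality and the inequality between the arithmetic and harmonic means, this is at least $(1-\theta_1)+(1-\theta_2)\geq1-\theta$. So \eqref{eq:gauge} is at least $\xi(1-\theta)-\xi=-\theta\xi$, as required.

As $x\to\infty$ we have $H\to\lambda$, $K\sim\frac12\sqrt\lambda\,x^{5/2}$, $\im z\sim K$, and
\[
p_g\sim-x^2,\qquad \re z\sim-\tfrac54x^2,\qquad p_h\sim-\tfrac32x^2 .
\]
Since $K|R_\infty|^2$ is bounded, $\cQ\to0$. By Lemma \ref{lem:disc}\eqref{lem:disc2}, $(|R_\infty|/g)'\leq0$ on the closure of $I$.

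Between $\xi_R$ and $I$ we have $H\leq0$, that is, $U\leq\Delta\,\theta\,(\xi+\beta)$. There $D^2g+Ug\leq0$ by \eqref{prop:right1}, and \eqref{eq:barrier} carries the inequality back to $x_R$.
\end{proof}

\section{Real superradiant frequencies}\label{sec:real}
In this section we choose the weights in Propositions \ref{prop:left} and \ref{prop:right} so that their conclusions are incompatible.

\subsection{Quadratic weights}

\begin{lemma}\label{lem:weights}
The following holds for $\xi\geq\delta$.
\begin{enumerate}
\item\label{lem:weights1}
If $T=(\xi+\eta)(\xi+\eta')$ with $0<\eta\leq\eta'\leq d$, then $\cB_T\geq\xi$. If moreover $\eta+\eta'\leq d$ and $\xi\geq\eta$, then $\cB_T\geq\xi+\eta$.
\item\label{lem:weights2}
If $T=\xi^2+2t_1\xi+t_0$ with $t_1^2<t_0\leq2t_1d$, then $\cB_T\geq\xi$.
\item\label{lem:weights3}
If $T=\xi(\xi+d)$, then $\cB_T\geq\xi+d/4$.
\end{enumerate}
In all three cases $T'/T\geq1/(\xi+d)$.
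\end{lemma}

\begin{proof}
For fixed $\xi$, $d$ and $T$, the quantity $\cB_T$ is an affine function of $\delta^2\in[0,\xi^2]$. Its values for $\delta^2=\xi^2$ and for $\delta=0$ are
\[
\cB_1=\xi(\xi+d)\frac{T'}T\quad\text{and}\quad\cB_0=\xi+\Gamma(\xi T^{-1/2}),
\]
where
\[
\Gamma(f)=-\xi^2\frac{\big((\xi+d)f'\big)'}f=-\xi^2\Big[\big((\xi+d)(\log f)'\big)'+(\xi+d)(\log f)'^2\Big].
\]
It is enough to bound $\cB_0$ and $\cB_1$ from below.

\eqref{lem:weights1} Here $T'/T\geq2/(\xi+d)$, so $\cB_1\geq2\xi$. By the convexity of the square, $\Gamma(\sqrt{f\tilde f})\geq\frac12(\Gamma(f)+\Gamma(\tilde f))$. Moreover, for $c\in\{\eta,\eta'\}$,
\[
\Gamma\Big(\frac{\xi}{\xi+c}\Big)=\frac{\xi c\,(\xi+2d-c)}{(\xi+c)^2}\geq0 .
\]
If $d\geq\eta+c$ and $\xi\geq\eta$, this is at least $\eta$, because
\[
\xi c\,(\xi+c+2\eta)-\eta(\xi+c)^2=\xi^2(c-\eta)+c^2(\xi-\eta)\geq0 .
\]

\eqref{lem:weights2} We have $(\xi+d)T'-T=\xi^2+2d\xi+2t_1d-t_0\geq0$, so $\cB_1\geq\xi$. For $f=\xi T^{-1/2}$ we find $f'=(t_1\xi+t_0)T^{-3/2}>0$. The logarithmic derivative of $(\xi+d)f'$ is
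\[
\Big(\frac1{\xi+d}-\frac{T'}T\Big)+\Big(\frac{t_1}{t_1\xi+t_0}-\frac{T'}{2T}\Big).
\]
The second bracket equals $(t_1^2-t_0)\xi/\big((t_1\xi+t_0)T\big)$. Both brackets are thus nonpositive, and $\Gamma(f)\geq0$.

\eqref{lem:weights3} Here $\cB_1=2\xi+d$ and $\cB_0=\xi+d/2-d^2/\big(4(\xi+d)\big)$.
\end{proof}

\subsection{Absence of real modes}

\begin{proposition}\label{prop:real}
There is no mode with $\omega$ real.
\end{proposition}

\begin{proof}
Assume that there is one. By Lemmas \ref{lem:sep} and \ref{lem:flux}, we are in the setting of Sections \ref{sec:roots} and \ref{sec:discs}, and $|R_+|$ and $|R_\infty|$ are proportional. We distinguish two cases according to the position of the outer turning point.

\smallskip
\emph{Case $\xi_R\geq\eta_1/2$.} We take $T=(\xi+\eta_1)(\xi+\eta_2)$ and $g=T^{-1/2}$. By Lemma \ref{lem:weights}\eqref{lem:weights1}, $(\Delta g')'\leq0$. The function $g^2U=\lambda E/4$ is log-concave on $[x_+,x_L)$, so it is nonincreasing there by Proposition \ref{prop:mono}. Proposition \ref{prop:left} gives $(T^{1/2}|R_+|)'>0$ at $x_R$.

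We now apply Proposition \ref{prop:right} with the same $T$ and $\beta=\eta_1$. The function
\[
H=\lambda\,\frac{\xi+\eta_3}{\xi+d}-\frac4{\xi+\eta_2}
\]
is increasing and concave. For $\xi\geq\eta_1$ we have $\cB_T\geq\xi+\eta_1$, by \eqref{eq:eta} and Lemma \ref{lem:weights}\eqref{lem:weights1}. For $\xi_R\leq\xi\leq\eta_1$ we have
\[
\theta\,(\xi+\eta_1)\leq\frac{(\xi-\eta_1/2)(\xi+\eta_1)}\xi\leq\xi\leq\cB_T .
\]
Hence $(T^{1/2}|R_\infty|)'\leq0$ at $x_R$, a contradiction.

\smallskip
\emph{Case $\xi_R<\eta_1/2$.} On the side of the horizon we take $g=(\xi+d)^{-1/2}$. Formula \eqref{eq:gauge} with $f=1$ shows that $(\Delta g')'\leq0$. The function $4g^2U=QG/(\xi+d)$ is log-concave on $[x_+,x_L)$, because $\eta_3\leq d$. Its logarithmic derivative is at most $3/\eta_1-2/\xi_R<0$. By Proposition \ref{prop:left},
\[
|R_+|'/|R_+|>-\frac1{2(\xi+d)}\quad\text{at }x_R .
\]
By the last assertion of Lemma \ref{lem:weights}, we reach a contradiction as soon as Proposition \ref{prop:right} applies with one of the polynomials $T$ of that lemma. Set
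\[
\rho=\frac{\lambda\eta_1\eta_2\eta_3}{4d},\qquad G_\beta=G-4(\xi+d)(\xi+\beta),
\]
and regard $G_\beta$ as a function of $\xi$. If $0\leq\beta\leq\eta_3$, then $G_\beta<0$ for $\xi<-d$, and $G_\beta(-\eta_3)\geq0$. So all the real roots of $G_\beta$ are $\geq-d$, and one of them, say $-\tilde\eta$, lies in $[-d,-\eta_3]$.

\smallskip
(a) \emph{Assume that $\rho\leq\min(d/4,\eta_3)$.} We take $\beta=\rho$ and $T=\xi(\xi+d)$. Then $G_\rho(0)=0$, so
\[
H=\lambda\,\frac{\xi+\tilde\eta}{\xi+d}\cdot\frac{\xi+c}{\xi+d}\qquad\text{for some real }c\leq d .
\]
Proposition \ref{prop:right} applies, by Lemma \ref{lem:weights}\eqref{lem:weights3}.

\smallskip
(b) \emph{Assume that $1/\eta_1+1/\eta_2\geq1/d+1/\rho$.} We take $\beta=0$ and define $T=\xi^2+2t_1\xi+t_0$ by $G_0=\lambda(\xi+\tilde\eta)T$. Then $t_0>0$, and the logarithmic derivative at $\xi=0$ gives
\[
\frac{2t_1}{t_0}=\frac1{\eta_1}+\frac1{\eta_2}+\frac1{\eta_3}-\frac1\rho-\frac1{\tilde\eta}\geq\frac1d .
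\]
If the roots of $T$ are real, they lie in $[-d,0)$, and $T$ is as in Lemma \ref{lem:weights}\eqref{lem:weights1}. Otherwise $T$ is as in Lemma \ref{lem:weights}\eqref{lem:weights2}. As $H=\lambda(\xi+\tilde\eta)/(\xi+d)$, Proposition \ref{prop:right} applies again.

\smallskip
It remains to show that (a) or (b) always holds. Assume that both fail. The failure of (b) gives $\rho<\eta_1\leq\eta_3$. Since $1/\eta_1+1/\eta_2\geq4/d$ by \eqref{eq:eta}, it also gives $\rho<d/3$. The failure of (a) then gives $\rho>d/4$, so that
\begin{equation}\label{eq:five}
1/\eta_1+1/\eta_2<5/d .
\end{equation}
Thus $\eta_1>d/4$ and $\eta_2<3d/4$, and consequently $1/\eta_1-1/\eta_2<7/(3d)$.

Let $p$ be the point given by Proposition \ref{prop:angular}\eqref{prop:angular2}, and let $\tau=\xc-p$. Then $\eta_1\leq\tau\leq\min(\eta_2,\beta_2)$. In particular $\tau>2\xi_R$ and $\Delta(p)>0$. On the one hand,
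\begin{align*}
\frac{-4U(p)}{\Delta(p)}&=\frac{(\tau+\xi_L)(\tau+\xi_R)}{\tau^2-\delta^2}\cdot\lambda\,\frac{\eta_3-\tau}{d-\tau}\cdot(\eta_2-\tau)(\tau-\eta_1)\\
&\leq3\cdot\frac{4\rho}{\eta_1\eta_2}\cdot(\eta_2-\eta_1)(\tau-\eta_1)\leq\frac{28}3(\tau-\eta_1).
\end{align*}
On the other hand, by Proposition \ref{prop:angular}\eqref{prop:angular2},
\[
\frac{-4U(p)}{\Delta(p)}\geq8\tau+2\beta_2+2\beta_3-4d\geq10(\tau-\eta_1)+(10\eta_1+2\eta_2-4d).
\]
By \eqref{eq:five} and the Cauchy--Schwarz inequality, $10\eta_1+2\eta_2>(\sqrt{10}+\sqrt2)^2d/5>4d$. The two bounds are therefore incompatible.
\end{proof}

\section{Mode stability}
In this section we fix $\mu$, $a$, $M$ and $m$, and we consider the rotation parameters $sa$ for $s\in[0,1]$. For $x>0$, the value $\Delta(x)$ is a nondecreasing function of $s$. So all these parameters are subextremal, and $x_+$ depends continuously on $s$.

\subsection{Growing modes}
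Let $\mathcal U$ be the set of pairs $(s,\omega)$, with $s\in[0,1]$ and $\im\omega>0$, for which a mode with frequencies $(\omega,m)$ exists.

\begin{lemma}\label{lem:bound}
The set $\mathcal U$ is bounded and contains no point with $s=0$.
\end{lemma}

\begin{proof}
Completing the square in \eqref{eq:inverse}, we write
\[
\Sigma\,\bg^{-1}=-\varpi\Big(\partial_t+\sum_j\Omega_j\partial_{\phi_j}\Big)^2+\Sigma\,\bg_0^{-1}.
\]
Here $\bg_0$ is the Riemannian metric induced on $\{t=0\}$, $\varpi=\Sigma+\mu\Pi/\Delta$, and $|\Omega_j|\leq s|a_j|/x_+$.

By Lemma \ref{lem:sep} we may take $\varphi=R_+S$. This function decays like a positive power of $x-x_+$ at the horizon, and exponentially at infinity. Integration by parts gives
\[
\int\varpi\,(\omega-m\cdot\Omega)^2|\varphi|^2\,dx\,dv=\int\Sigma\,\big(|d\varphi|_{\bg_0}^2+M^2|\varphi|^2\big)\,dx\,dv>0 .
\]
Consider the probability measure proportional to $\varpi|\varphi|^2dx\,dv$. The imaginary part of the identity says that $\re\omega$ is the mean of $m\cdot\Omega$. The real part says that $(\im\omega)^2$ is less than its variance. Hence $|\omega|<s\sum_j|m_ja_j|/x_+$.
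\end{proof}

The next lemma is proved in the appendix.

\begin{lemma}\label{lem:closed}
If $(s,\omega)$ belongs to the closure of $\mathcal U$, there exists a mode with frequencies $(\omega,m)$ for the rotation parameters $sa$.
\end{lemma}

\subsection{The main theorem}

\begin{theorem}\label{th:main}
Let $\bg$ be a subextremal Myers--Perry metric of dimension seven, with arbitrary rotation parameters $a_1,a_2,a_3$, and let $M\geq0$. Then the equation $(\Box_\bg-M^2)\Phi=0$ has no mode with $\im\omega\geq0$.
\end{theorem}

\begin{proof}
Real frequencies are excluded by Proposition \ref{prop:real}, so we have to show that $\mathcal U$ is empty. By Lemmas \ref{lem:bound} and \ref{lem:closed} and Proposition \ref{prop:real}, $\mathcal U$ is compact.

Assume that it is not empty. Let $s_0$ be the least value of $s$ on $\mathcal U$, so that $s_0>0$. Choose $(s_0,\omega_0)\in\mathcal U$ with $\im\omega_0$ maximal, and let $q$ be a corresponding joint eigenvalue.

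For $(s,\omega)$ near $(s_0,\omega_0)$, let $\cV$ be the range of the Riesz projection of $\bq(1)$ defined by a small circle around $q(1)$. Let $F(s,\omega)$ be the product of the Wronskians $R_+DR_\infty-R_\infty DR_+$ over the joint eigenvalues on $\cV$, counted with multiplicity.

The Wronskian is an entire function of the lower coefficients of $Z$. Substitute for these coefficients those of $\Pi^2\bq$, which are commuting endomorphisms of $\cV$. Then $F$ is the determinant of the result. So $F$ is continuous, and holomorphic in $\omega$.

Now $F(s_0,\omega_0)=0$, and the zeros of $F$ belong to $\mathcal U$ by Lemma \ref{lem:sep}. By the choice of $\omega_0$, the function $F(s_0,\cdot)$ is not identically zero. By Hurwitz's theorem, $F(s,\cdot)$ has a zero near $\omega_0$ for every $s$ close to $s_0$. This contradicts the minimality of $s_0$.
\end{proof}

\begin{remarks}\label{rem:final}\mbox{}
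\begin{enumerate}
\item
Since $M$ is arbitrary, Fourier expansion gives mode stability of scalar waves on the product of a subextremal seven-dimensional Myers--Perry space-time with any flat torus. For special rotation parameters this was expected in \cite{CY,DIMSW}.
\item
The theorem concerns scalar fields only. Gravitational perturbations are found numerically to be unstable for large rotation \cite{DFMSE}.
\item
Lemma \ref{lem:disc} does not depend on the dimension. Our choice of weights uses the fact that $\Delta$ and $U$ have only real roots. In dimension nine and above $\Delta$ may have non-real roots, and our proof does not extend to these dimensions as it stands.
\end{enumerate}
\end{remarks}

\section*{Appendix: Proof of Lemma \ref{lem:closed}}
\setcounter{section}{1}\setcounter{subsection}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{\Alph{section}}

For $(s,\omega)\in\mathcal U$ we choose $q$ and $S$ as in Lemma \ref{lem:sep}. We write $R=R_+$ and
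\[
\nu=\frac{15}4+\sum_{\alpha<\beta}\|L_{\alpha\beta}S\|^2 .
\]
All the constants below are uniform on $\mathcal U$, which is bounded by Lemma \ref{lem:bound}.

\subsection{An estimate near infinity}
Set $\psi=(\Delta/r)^{1/2}R$ and denote $\partial_r$ by a dot. By \eqref{eq:q0q1}, the radial equation becomes $\ddot\psi+(k^2-V_0-V_1)\psi=0$, where
\[
V_0=\frac{x\Pi q_0}{\Delta}+\frac{15}{4x}=\frac\nu{r^2}\big(1+O(r^{-2})\big),\qquad V_1=O\big(|\lambda|r^{-2}+r^{-4}\big).
\]
The function $V_0$ is positive, and its expansion can be differentiated. We use a weighted identity of Morawetz type. With $\chi=\dot\psi-ik\psi$ we have $\dot\chi=-ik\chi+(V_0+V_1)\psi$, hence
\begin{align*}
\partial_r\big[r(|\chi|^2-V_0|\psi|^2)\big]&=|\chi|^2-\partial_r(rV_0)|\psi|^2+2r\re(V_1\psi\overline\chi)\\
&\qquad+2r\im k\,\big(|\chi|^2+V_0|\psi|^2\big)\\
&\geq\big(-\partial_r(rV_0)-r^2|V_1|^2\big)|\psi|^2 .
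\end{align*}
There are constants $r_1$ and $\varepsilon>0$ with the following property: if $r\geq r_1$ and $|\lambda|^2\leq\varepsilon\nu$, then $V_0\leq2\nu/r^2$ and the last expression is at least $\nu|\psi|^2/(4r^2)$. Since $\psi$ decays exponentially, integration gives
\begin{equation}\label{eq:morawetz}
\int_{r_1}^\infty|\psi|^2\,\frac{dr}{r^2}\leq\frac8{r_1}|\psi(r_1)|^2\qquad\text{if }|\lambda|^2\leq\varepsilon\nu .
\end{equation}

\subsection{Boundedness of the angular frequency}
We claim that $\nu$ is bounded. Otherwise, take a sequence in $\mathcal U$ along which $\nu\to\infty$, while $s$, $\omega$ and the ratios $\|L_{\alpha\beta}S\|^2/\nu$ converge. Then $q/\nu$ converges to a rational function which is regular and positive on $(0,\infty)$.

In the variable $y=\nu(x-x_+)$, the radial equation converges to
\[
(y\partial_y)^2R+(\sigma^2-cy)R=0,\qquad c>0,
\]
locally uniformly for complex $y$. Since $\im\sigma\geq0$, the Frobenius solutions $y^{-i\sigma}(1+O(y))$ converge as well. Their limit is a nonzero multiple of the Bessel function $I_{-2i\sigma}(2\sqrt{cy})$, whose modulus has positive derivative for large $y$.

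Fix a large $y_0$. Far enough in the sequence, we have:
\begin{itemize}
\item $|R|'>0$ at $y=y_0$;
\item $\re U\leq0$ from $y=y_0$ up to $r=r_1+2$;
\item $\re U\leq-c'\nu$ for $r\in[r_1,r_1+2]$, with $c'>0$ fixed.
\end{itemize}
Now $D^2|R|\geq-(\re U)|R|$. So $|R|$ increases from $y=y_0$ up to $r=r_1+2$, and $|\psi(r)/\psi(r_1)|\to\infty$ uniformly on $[r_1+1,r_1+2]$. This contradicts \eqref{eq:morawetz}.

\subsection{End of the proof of Lemma \ref{lem:closed}}
Take a sequence in $\mathcal U$ converging to $(s,\omega)$. Since $\nu$ is bounded, the functions $S$ are bounded in $H^1(S^5)$, and the coefficients of $Z$ are bounded. Along a subsequence, $Z$ converges and $S$ converges in $L^2$. The limit of $S$ is smooth by ellipticity, and it is a joint eigenfunction for the limiting parameters. The solutions $R_+$ converge in $C^1_{\mathrm{loc}}(x_+,\infty)$ to the corresponding solution $R_+$.

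If the limiting value of $k$ is not zero, the solutions $R_\infty$ converge too. So $R_+$ and $R_\infty$ remain proportional in the limit.

If the limiting value of $k$ is zero, then \eqref{eq:morawetz} holds eventually. By Fatou's lemma the limit satisfies $\int^\infty|\psi|^2r^{-2}dr<\infty$. For $k=0$, a solution which is not a multiple of $R_\infty$ has $|\psi|\geq c''r^{5/2}$ near infinity, with $c''>0$. So $R_+$ and $R_\infty$ are again proportional.

In both cases Lemma \ref{lem:sep} provides a mode.\qed

\end{document}
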